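\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Instability of Poincar\'e type extremal K\"ahler metrics at normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the theory of Poincar\'e type extremal K\"ahler metrics along a smooth divisor does not extend to normal crossings. Consider a product of $n$ punctured hyperbolic curves of positive genus with curvatures $-b_1,\dots,-b_n$. Its Lichnerowicz equation is solvable in every $L^p$ if and only if $(n-2)\sum b_j^2\le(\sum b_j)^2$. This can fail exactly when $n\ge4$. When it fails, the LeBrun--Simanca openness theorem fails too: there are arbitrarily close K\"ahler classes with no Poincar\'e type extremal metric near the product. This happens even when the K-energy of every stratum is coercive. In every dimension $n\geq 4$ we also construct complete cscK metrics of finite volume and bounded curvature on quasi-projective manifolds whose cusps oscillate forever.
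\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega_X)$ be a compact K\"ahler manifold of dimension $n$. The K\"ahler metrics in $[\omega_X]$ and their scalar curvatures are
\[
\omega_\varphi=\omega_X+dd^c\varphi,\qquad R(\omega_\varphi)=2\tr_{\omega_\varphi}Ric(\omega_\varphi),
\]
where $dd^c=2\ii\,\partial\bar\partial$. Calabi's program asks for an extremal metric in the class, that is, one for which $\nabla^{1,0}R$ is holomorphic. If $R$ is constant, the metric is called cscK.

When the class is unstable, Donaldson \cite{Do} expects complete extremal metrics on complements of divisors to appear instead. There is no reason for these divisors to be smooth, so the natural setting is a simple normal crossing divisor $D\subset X$. In coordinates where $D=\{z_1\cdots z_k=0\}$, the local model is
\begin{equation}\label{model}
\sum_{j\le k}\frac{\ii\,dz_j\wedge d\bar z_j}{2|z_j|^2\log^2|z_j|}+\sum_{j>k}\ii\,dz_j\wedge d\bar z_j .
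\end{equation}

\begin{defn}[\cite{A1}]\label{pt}
A K\"ahler metric $\omega$ on $X\setminus D$ is of Poincar\'e type in the class $[\omega_X]$ if $\omega=\omega_X+dd^c\varphi$ and, near every point of $D$:
\begin{enumerate}
\item $\omega$ is quasi-isometric to \eqref{model};
\item $\varphi=O(1+\sum_{j\le k}\log(-\log|z_j|))$, and all derivatives of $\varphi$ of positive order are bounded with respect to \eqref{model}.
\end{enumerate}
\end{defn}

Much is known when $D$ is smooth. Sz\'ekelyhidi \cite{Sz1} conjectured a stability criterion for existence, which was refined in \cite{AAS}. Auvray \cite{A3} proved that a Poincar\'e type extremal metric is asymptotic to a product near $D$. Using these asymptotics, Sektnan \cite{S} and Xu \cite{Xu} studied the Lichnerowicz operator in weighted spaces. This linear theory underlies the gluing results of \cite{S,F}, the conical approximation of \cite{Ao}, and Xu's uniqueness theorem \cite{Xu}. When there are no holomorphic vector fields, it also gives the analogue of the openness theorem of LeBrun--Simanca \cite{LS}: nearby classes contain nearby cscK metrics. The known failures of openness come from holomorphic vector fields on $D$, see \cite{AAS,S,Ad}.

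At normal crossings, Auvray proved that existence passes to the components of $D$ and imposes numerical constraints \cite{A2,A3}. He pointed out in \cite{A3} that it is unclear how to extend the weighted analysis. We show that in general it cannot be extended, because a product of four or more cusps can be unstable.

Let $C_1,\dots,C_n$ be compact Riemann surfaces of positive genus, and let $Z_j\subset C_j$ be nonempty finite sets. Put
\begin{equation}\label{pair}
X=\prod C_j,\qquad M=\prod(C_j\setminus Z_j),\qquad D=X\setminus M.
\end{equation}
Let $\omega_j$ be the complete metric of curvature $-1$ on $C_j\setminus Z_j$. For $b\in(0,\infty)^n$,
\[
\omega_b=\sum_j b_j^{-1}\omega_j
\]
is a Poincar\'e type cscK metric. We call $b$ \emph{unbalanced} if
\begin{equation}\label{unb}
(n-2)\sum_j b_j^2>\Big(\sum_j b_j\Big)^2 .
\end{equation}
Unbalanced vectors exist exactly when $n\ge4$. An example is $(7,1,1,1)$. Our main result is the following.

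\begin{thm}\label{main}
Suppose that $b$ is unbalanced. Then there are $\epsilon_0>0$ and K\"ahler classes $\alpha_k\to[\omega_b]$ on $X$ such that no $\alpha_k$ contains a Poincar\'e type extremal metric $\omega$ with
\[
\sup_M|\omega-\omega_b|_{\omega_b}\le\epsilon_0 .
\]
If $n=4$, the same holds for all classes in a neighbourhood of each $\alpha_k$.
\end{thm}

For $X=(\bC/\bZ[\ii])^4$ the rational classes are dense in the K\"ahler cone, so the $\alpha_k$ can be taken rational. No stratum of $(X,D)$ has a nonzero holomorphic vector field tangent to its boundary. Stability does not explain the failure either:

\begin{prop}\label{coercive}
Suppose that the $C_j$ are elliptic curves. Then in every K\"ahler class on $X$, the K-energy of $(X,D)$ and of each of its strata is coercive. Moreover Auvray's constraint holds: the average scalar curvature strictly increases from each stratum to each component of its boundary.
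\end{prop}

The key to Theorem \ref{main} is the Lichnerowicz operator $L$ of $\omega_b$. For this operator, condition \eqref{unb} is sharp.

\begin{thm}\label{linear}
If $b$ is not unbalanced, in particular if $n\le3$, then $L:W^{k+4,p}(M)\to W^{k,p}(M)$ is an isomorphism on functions of mean zero for all $k\ge0$ and $2\le p<\infty$. If $b$ is unbalanced, there are $r<\infty$ and $f\in C_c^\infty(M)$ of mean zero such that $Lv=f$ has no solution in $L^r$. In particular it has no solution with the growth of a Poincar\'e type potential.
\end{thm}

The instability also produces new cusps. Let $\mathbb D^*$ be the punctured disc. Auvray's asymptotics rest on his theorem that $S^1$-invariant cscK metrics of Poincar\'e type on the product of $\mathbb D^*$ with a compact manifold, or with a divisor complement, are products \cite{A3}. On the local model of a crossing there is no such splitting.

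\begin{thm}\label{local}
For every $n\ge4$ there are a vector $\tau\in(\bR\setminus0)^n$ and a complete torus invariant cscK metric on $(\mathbb D^*)^n$ with the following properties. The metric is quasi-isometric to the product of Poincar\'e metrics, with all derivatives bounded. Each eigenvalue of its Ricci tensor is a nonconstant periodic function of $\sum_j\tau_j\log(-\log|z_j|)$.
\end{thm}

The same local geometry occurs at infinity on complete manifolds of finite volume.

\begin{thm}\label{hilbert}
Let $\mathbb F$ be a totally real number field of degree $n\ge4$. For all large $m$, some blow-up at finitely many points of the Hilbert modular variety of $\mathbb F$ of level $m$ carries a complete cscK metric of finite volume with the following properties. Its curvature and all derivatives of its curvature are bounded. Every end is exponentially asymptotic to a metric locally isometric to one of those in Theorem \ref{local}. In particular, no Ricci eigenvalue has a limit along any end, and no end is asymptotically locally homogeneous.
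\end{thm}

In contrast, complete K\"ahler--Einstein metrics on surface cusps and on complex hyperbolic cusps converge to the locally symmetric model \cite{DFS,FHJ}. The metrics of Theorem \ref{hilbert} live on complements of normal crossing divisors. Like the locally symmetric metric, they degenerate along the divisor, so they are not of Poincar\'e type in the sense of Definition \ref{pt}.

Two questions remain open. We do not decide whether the classes $\alpha_k$ contain Poincar\'e type cscK metrics far from $\omega_b$. Theorem \ref{main} says that such metrics either fail to exist or depend discontinuously on the class. We also do not prove nonlinear openness when \eqref{unb} fails.

The idea of the proofs is as follows. Put $t_j=\log(-\log|z_j|)$. Near a crossing, $L$ multiplies the wave $e^{\ii\tau\cdot t}$ by
\[
2\ii\sum b_j^2\tau_j+\Big[2\sum b_j^2\tau_j^2-\Big(\sum b_j\tau_j\Big)^2\Big]+O(|\tau|^3).
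\]
The first term transports perturbations towards the crossing, and the bracket acts as a viscosity. Condition \eqref{unb} says that this viscosity is negative somewhere on the hyperplane $\sum b_j^2\tau_j=0$. Some waves then grow exponentially as they travel. We use a Rankin--Selberg integral to show that a suitable change of K\"ahler class excites the fastest growing waves. We then show that the nonlinear terms cannot stop them before they reach a definite size. Waves which neither grow nor decay bifurcate to the metrics of Theorem \ref{local}.

Section 3 contains notation and background. In Section 4 we prove Theorem \ref{linear}. In Section 5 we prove Theorem \ref{main} and Proposition \ref{coercive}. Theorem \ref{local} is proved in Section 6, and Theorem \ref{hilbert} in Section 7.

\section{Acknowledgement}

This work starts from the question whether the linear theory of Xu \cite{Xu} extends to normal crossings. Several of the methods are borrowed. The passage from linear to nonlinear instability is modelled on arguments of Guo--Strauss \cite{GS} and Grenier \cite{Gr} for evolution equations. Section 6 uses the Hopf bifurcation argument of Crandall--Rabinowitz \cite{CR}. The gluing in Section 7 is that of Arezzo--Pacard \cite{AP1,AP2}, in the form given by Sz\'ekelyhidi \cite{Sz2}. A dimension threshold caused by complex zeros of a symbol appears, for another operator, in Ahern--Flores--Rudin \cite{AFR}.

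\section{Preliminaries}

\subsection{Scalar curvature}

Let $\bH^n$ be the product of upper half planes, with coordinates $w_j=x_j+\ii y_j$, and let $t_j=\log y_j$. Put
\[
\omega_j=-dd^ct_j,\qquad \Delta_j=-y_j^2(\partial_{x_j}^2+\partial_{y_j}^2),\qquad Q=\sum b_j\Delta_j,\qquad P=\sum b_j^2\Delta_j .
\]
These objects descend to all the quotients of $\bH^n$ used below. Norms, integrals and covariant derivatives refer to $\omega_b$. We have $Ric(\omega_b)=-\sum\omega_j$ and $\tr_{\omega_b}dd^cv=-Qv$. If $\omega_b+\gamma$ is K\"ahler, then
\begin{equation}\label{scal}
R(\omega_b+\gamma)=-\tr_{\omega_b+\gamma}\Big(2\sum\omega_j+dd^cF\Big),\qquad F=\log\frac{(\omega_b+\gamma)^n}{\omega_b^n}.
\end{equation}
Write $J\gamma=(\gamma,\nabla\gamma,\nabla^2\gamma)$. Then
\[
R(\omega_b+\gamma)=R(\omega_b)+\dot R(\gamma)+N(J\gamma),
\]
where $\dot R$ is linear, and $N$ is smooth near $0$ and vanishes there to second order. Since $\bH^n$ is homogeneous, the bounds on $N$ do not depend on the point. By \eqref{scal}, $\dot R(dd^cv)=-Lv$, where
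\[
L=Q^2+2P
\]
is the Lichnerowicz operator, up to a positive factor. If $\Delta_jv=q_jv$ for all $j$, then $Lv=\ell_b(q)v$, where
\[
\ell_b(q)=\Big(\sum b_jq_j\Big)^2+2\sum b_j^2q_j .
\]

\subsection{Function spaces}

Interior elliptic estimates are always applied on unit balls in $\bH^n$. Averaging over such balls preserves integrals on the quotient. So the local $L^p$ estimates integrate to
\[
\|v\|_{W^{k+4,p}}\le C(\|Lv\|_{W^{k,p}}+\|v\|_{L^p}),\qquad 1<p<\infty.
\]
On the manifold $M$ of \eqref{pair}, let $\mathcal S=\bigcap_{k,\,r<\infty}W^{k,r}$. This is an algebra, and it contains all Poincar\'e type potentials. Smooth forms on $X$ are bounded on $M$ with all their covariant derivatives. Integrations by parts are justified by cut-off functions with uniformly bounded derivatives.

A bounded holomorphic vector field on $M$ extends to a section of $T_X(-\log D)$, and is therefore zero. So Poincar\'e type extremal metrics on $M$ are cscK.

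\begin{lem}\label{reg}
For every $\epsilon>0$ there is $\epsilon_0>0$ with the following property. If $\omega_b+\gamma$ is a Poincar\'e type cscK metric on $M$ and $|\gamma|\le\epsilon_0$, then $|J\gamma|\le\epsilon$.
\end{lem}

\begin{proof}
We may assume that $\frac12\omega_b\le\omega_b+\gamma\le2\omega_b$. Integrating \eqref{scal} against $(\omega_b+\gamma)^n$ bounds the constant $R$. Then \eqref{scal} is a uniformly elliptic equation for $F$ with bounded right-hand side, and the Krylov--Safonov theorem gives a H\"older bound on $F$. The $C^{2,\alpha}$ estimate for the complex Monge--Amp\`ere equation with bounded Laplacian \cite{W} gives a H\"older bound on $\gamma$. Schauder estimates now bound all derivatives of $\gamma$, and the lemma follows by interpolation.
\end{proof}

\subsection{Hyperbolic surfaces}

Note that $\Delta_jy_j^s=s(1-s)y_j^s$. For $0\le\sigma\le\frac12$ put
\[
\Omega_\sigma=\{s(1-s):\sigma\le\Re s\le\tfrac12\}.
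\]
Then $\Omega_0=\{q:\Re q\ge(\Im q)^2\}$, its interior is $\bigcup_{\sigma>0}\Omega_\sigma$, and $\Omega_{1/2}=[\frac14,\infty)$. We use two facts about a noncompact hyperbolic surface of finite area.

\begin{enumerate}
\item[(H1)] For $2\le p<\infty$, the heat semigroup is bounded and analytic on $L^p$ \cite{St}. The $L^p$ spectrum of $\Delta$ is the union of $\Omega_{1/p}$ and finitely many eigenvalues in $[0,\frac14)$ \cite{DST}.
\item[(H2)] The Eisenstein series $E(\cdot,s)$ of a cusp is holomorphic in $s$ on $\{\Re s>\frac12\}\setminus(\frac12,1]$, and is positive for real $s>1$. It satisfies $\Delta E=s(1-s)E$. In every cusp it is $O(y^{\Re s})$, as are its covariant derivatives \cite{Iw}.
\end{enumerate}

Let $r'$ be the exponent conjugate to $r$. Since the area form is $y^{-2}dx\,dy$, (H2) gives
\begin{equation}\label{eisint}
E(\cdot,1-s)\in\bigcap_kW^{k,r'}\qquad\text{if } \tfrac1r<\Re s<\tfrac12,\quad s\notin\bR .
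\end{equation}

\section{Solvability of the Lichnerowicz operator}

In this section we prove Theorem \ref{linear}. A nonempty set $I\subset\{1,\dots,n\}$ is called unbalanced if $(b_j)_{j\in I}$ satisfies \eqref{unb} with $n$ replaced by $|I|$. We call $b$ \emph{minimally unbalanced} if it is unbalanced and no proper subset is. For $n=4$ every unbalanced $b$ is minimally unbalanced.

\subsection{Zeros of the symbol}

Let $\one=(1,\dots,1)$. For a positive vector $c\in\bR^I$, let $d(c)$ be the squared distance from $\one$ to the line $\bR c$:
\[
d(c)=|I|-\frac{(\sum c_j)^2}{\sum c_j^2}=\frac{\sum_{i<j}(c_i-c_j)^2}{\sum c_j^2}.
\]
Condition \eqref{unb} means that $d(b)>2$. The number $d(c)$ does not increase if we delete coordinates, or if we add $A\one$ to $c$ with $A\ge0$. Also
\begin{equation}\label{cs}
\Big(\sum Y_j\Big)^2\le d(c)|Y|^2\qquad\text{for }Y\perp c .
\end{equation}

\begin{lem}\label{zeros}
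\begin{enumerate}
\item If $q\in\Omega_0^n\setminus\{0\}$ and $\ell_b(q)=0$, then $I=\{j:q_j\notin\bR\}$ is unbalanced. In particular $b$ is unbalanced.
\item If $b$ is unbalanced, then $\ell_b$ has a zero in the interior of $\Omega_0^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $q_j=b_j^{-2}U_j+\ii\,b_j^{-1}Y_j$ and $A=\sum U_j/b_j$. Then $q_j\in\Omega_0$ means $U_j\ge Y_j^2$, and $\ell_b(q)=0$ means
\begin{equation}\label{reim}
\Big(\sum Y_j\Big)^2=A^2+2\sum U_j,\qquad \sum(b_j+A)Y_j=0 .
\end{equation}
In (1) we have $A>0$, so $(\sum Y_j)^2>2|Y|^2$. By \eqref{cs},
\[
2<d\big((b_j+A)_{j\in I}\big)\le d\big((b_j)_{j\in I}\big)\le d(b).
\]

For (2), take $A>0$ small, so that $d=d(b+A\one)$ is close to $d(b)>2$. Let $Y^0$ be the orthogonal projection of $\one$ to $(b+A\one)^\perp$. Then $\sum Y_j^0=|Y^0|^2=d$. The linear equation
\[
d^2-2d=2nh+A\sum\frac{(Y^0_j)^2+h}{b_j}
\]
has a solution $h>0$ when $A$ is small. Put $Y=\lambda Y^0$ and $U_j=\lambda^2((Y_j^0)^2+h)$, with $\lambda>0$ chosen so that $\sum U_j/b_j=A$. Then \eqref{reim} holds and $U_j>Y_j^2$.
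\end{proof}

The zero set of $\ell_b$ in $\Omega_0^n$ is compact, because $\Re\sum b_jq_j\ge c|q|-C$ on $\Omega_0^n$. If $b$ is minimally unbalanced, we define $p_*$ by
\[
1/p_*=\max\{\sigma:\ell_b\text{ has a zero in }\Omega_\sigma^n\}.
\]
Lemma \ref{zeros} shows that $2<p_*<\infty$.

\subsection{Solvability below the critical exponent}

\begin{prop}\label{solve}
Let $2\le p<\infty$. The operator $L:W^{k+4,p}(M)\to W^{k,p}(M)$ is an isomorphism on functions of mean zero in each of the following cases:
\begin{enumerate}
\item $p=2$;
\item $b$ is not unbalanced;
\item $b$ is minimally unbalanced and $p<p_*$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma=\Omega_{1/p}\cup[0,\frac14]$. In all three cases, Lemma \ref{zeros}(1) shows that $\ell_b$ has no zero in $\Sigma^n\setminus\{0\}$. In case (3) this is because all coordinates of such a zero would be nonreal, and so would lie in $\Omega_{1/p}$.

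By Fubini's theorem, a bounded operator on $L^p$ of one factor acts on $L^p(M)$ with the same norm. Let $\mathcal A$ be the commutative unital Banach algebra of operators on $L^p(M)$ generated by the resolvents of the $\Delta_j$. By (H1) and Cauchy's formula, $\mathcal A$ contains $e^{-tQ}$ and $\Delta_je^{-tQ}$ for $t>0$, with norms at most $1$ and $C/t$. Hence it contains
\[
G=\int_0^\infty te^{-t}e^{-tQ}\,dt=(Q+1)^{-2},\qquad K=\int_0^\infty te^{-t}(2P-2Q-1)e^{-tQ}\,dt .
\]
We have $LG=1+K$. Let $\Pi$ be the operator taking a function to its mean. By the spectral gap on $L^2$ and interpolation with $L^\infty$, we have $e^{-tQ}\to\Pi$ in norm as $t\to\infty$. So $\Pi\in\mathcal A$.

Let $\xi$ be a character of $\mathcal A$. By the resolvent identity, for each $j$ either $\xi$ kills all resolvents of $\Delta_j$, or $\xi((\lambda-\Delta_j)^{-1})=(\lambda-q_j)^{-1}$ for some $q_j\in\Sigma$. If the first alternative occurs for some $j$, then $\xi(K)=\xi(\Pi)=0$. Otherwise
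\[
\xi(1+K)=\frac{\ell_b(q)}{(1+\sum b_jq_j)^2},
\]
and $\xi(\Pi)$ equals $1$ if $q=0$ and $0$ if $q\ne0$. In every case $\xi(1+K+\Pi)\ne0$. By Gelfand's theorem, $1+K+\Pi$ is invertible.

Given $f\in L^p$ of mean zero, put $g=(1+K+\Pi)^{-1}f$. Since $\Pi(1+K)=0$, we get $\Pi g=0$ and so $L(Gg)=f$. The elliptic estimates give the higher regularity. Finally $L$ is injective on functions of mean zero in $W^{4,2}$, because $\int vLv\ge c\int|\nabla v|^2$.
\end{proof}

\subsection{Obstructions above the critical exponent}

\begin{lem}\label{eis}
Let $b$ be minimally unbalanced and let $r>p_*$. For each $j$, let $\rho_j\ge0$ be a nonzero smooth function on $C_j\setminus Z_j$ which decays faster than every power of $y$ in the cusps. Then there are $q\in\bC^n$ with $\Re q_j>0$ and a smooth function $E$ on $M$ such that
\[
\Delta_jE=q_jE,\qquad \int_ME\prod\rho_j\ne0 .
\]
Moreover $\int_ME\,Lv=0$ whenever $v\in L^r$ and $Lv\in L^r$.
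\end{lem}

\begin{proof}
Let $E_j$ be an Eisenstein series on $C_j\setminus Z_j$. By (H2), the Rankin--Selberg integral $\int\rho_jE_j(\cdot,s)$ is holomorphic on a connected domain and is positive for real $s>1$. So its zeros are discrete.

By the definition of $p_*$ and Lemma \ref{zeros}(1), the quadric $\{\ell_b=0\}$ contains a nonempty open subset on which
\[
q_j=s_j(1-s_j),\qquad \tfrac1r<\Re s_j<\tfrac12,\qquad s_j\notin\bR .
\]
The $b_j$ are not all equal, so the linear forms $\sum b_jq_j$ and $\sum b_j^2q_j$ are independent. The quadric is therefore smooth, connected, and not contained in a hyperplane. Hence no $q_j$ is locally constant on it, and we can choose $q$ in the open subset with $\int\rho_jE_j(\cdot,1-s_j)\ne0$ for all $j$.

Put $E=\prod E_j(\cdot,1-s_j)$. Then $LE=0$, and $E\in W^{4,r'}$ by \eqref{eisint}. For exhausting cut-off functions $\chi_k$ we get $\int E\,Lv=\lim\int v\,L(\chi_kE)=0$.
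\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
The first statement is Proposition \ref{solve}(2). If $b$ is unbalanced, choose a minimal unbalanced set $I$. Apply Lemma \ref{eis} to the factors in $I$, and pull $E$ back to $M$. It is nonconstant, lies in $W^{4,r'}(M)$, and satisfies $LE=0$. Any $f\in C_c^\infty(M)$ with $\int f=0$ and $\int fE\ne0$ has the required property.
\end{proof}

\section{Failure of openness}

In this section we prove Theorem \ref{main}. Until Section \ref{general} we assume that $b$ is minimally unbalanced.

\subsection{Formal solutions}

Choose a nonzero holomorphic $1$-form $\theta_j$ on each $C_j$. With indices taken modulo $n$, put
\[
\beta_j=\ii(\theta_j\wedge\bar\theta_{j+1}+\theta_{j+1}\wedge\bar\theta_j).
\]
We regard $\beta_j$ as the edge from $j$ to $j+1$ in a cycle with $n$ vertices. Let $\delta_1,\dots,\delta_n$ be formal variables, and write $\delta^m=\prod\delta_j^{m_j}$ for a multi-index $m$.

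\begin{lem}\label{formal}
There are functions $v_m$ of mean zero, $1\le|m|\le n$, such that all Taylor coefficients of degree at most $n$ of
\[
R\Big(\omega_b+\sum\delta_j\beta_j+\sum\delta^mdd^cv_m\Big)
\]
are constant on $M$. They satisfy:
\begin{enumerate}
\item $v_m\in\mathcal S$ if $|m|<n$;
\item $v_m\in W^{4,p}$ for all $p<p_*$ if $|m|=n$;
\item $dd^cv_{\one}\notin L^r$ for all $r>p_*$.
\end{enumerate}
\end{lem}

\begin{proof}
The conditions form a recursion $Lv_m=f_m-\Pi f_m$. Here $f_m$ is a polynomial in the $J\beta_j$ and the $Jdd^cv_{m'}$, where $\delta^{m'}$ properly divides $\delta^m$. Solutions of mean zero in $W^{4,2}$ are unique.

We first compute modulo $\delta_1^2,\dots,\delta_n^2$. Take a unitary coframe $e_j$ adapted to the product, and write $\theta_j=a_je_j$. The Hermitian matrix $B$ of $\sum\delta_j\beta_j$ has entries $B_{j,j+1}=\delta_ja_j\bar a_{j+1}$ and their conjugates, and its other entries vanish. The diagonal entries of $B^k$ are sums over closed walks in the cycle. The only nontrivial closed walks which use no edge twice go once around, in either direction. So for $k\ge1$ we have $(B^k)_{jj}\equiv0$ unless $k=n$, and
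\[
(B^n)_{jj}\equiv2\delta^\one\rho,\qquad \rho=\prod|a_j|^2 .
\]
It follows that
\[
\log\det(1+B)\equiv2(-1)^{n+1}\delta^\one\rho,\qquad ((1+B)^{-1})_{jj}\equiv1+2(-1)^n\delta^\one\rho .
\]
By \eqref{scal},
\[
R\Big(\omega_b+\sum\delta_j\beta_j\Big)\equiv R(\omega_b)+2(-1)^{n+1}\delta^\one\Big(Q+2\sum b_j\Big)\rho .
\]
Thus $v_m=0$ for every squarefree monomial $\delta^m\ne\delta^\one$, and
\begin{equation}\label{seed}
f_\one=2(-1)^{n+1}\Big(Q+2\sum b_j\Big)\rho .
\end{equation}

Now let $|m|<n$. Consider the graph with all $n$ vertices and with those edges $j$ for which $m_j>0$. If it is connected, it has $n-1$ edges. Then $\delta^m$ is squarefree and $v_m=0$.

If the graph is disconnected, set the variables of the missing edges equal to zero. Then $M$ splits as a product of two proper subproducts, and each remaining $\beta_j$ lives on one of them. Neither subproduct is unbalanced. By Proposition \ref{solve}(2), the recursion can be solved in $\mathcal S$ to all orders on each. Scalar curvature is additive on products, so the sum of these two formal solutions solves the recursion on $M$. This proves (1).

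For $|m|=n$ we now have $f_m\in\mathcal S$, and Proposition \ref{solve}(3) gives (2).

Suppose that $dd^cv_\one\in L^r$ for some $r>p_*$. Then $\Delta_1v_\one\in L^r$ and $L\Delta_1v_\one=\Delta_1f_\one$. The functions $\rho_j=|a_j|^2$ and their derivatives decay exponentially in $y$. Lemma \ref{eis} and \eqref{seed} give
\[
0=\int E\,\Delta_1f_\one=2(-1)^{n+1}q_1\Big(\sum b_j(q_j+2)\Big)\int E\rho\ne0 .
\]
This contradiction proves (3).
\end{proof}

Fix exponents with
\[
2\le p<p_*<r_1<r_2<\tfrac{n+1}{n}\,p .
\]
For $\varsigma\in\{\pm1\}^n$ put $u_k^\varsigma=\sum_{|m|=k}\varsigma^mv_m$. Then $\sum_\varsigma\varsigma^\one u_n^\varsigma=2^nv_\one$. So we can fix $\varsigma$ with $dd^cu_n^\varsigma\notin L^{r_1}$. Write
\[
u_k=u_k^\varsigma,\qquad \beta=\sum\varsigma_j\beta_j,\qquad Z=Jdd^cu_n,\qquad V(\lambda)=\operatorname{Vol}\{|Z|>\lambda\}.
\]
From now on $\delta\in(0,1)$ is a single real parameter.

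\subsection{The nonlinear estimate}

Below, $C$ denotes constants independent of $\epsilon$ and $\delta$, and $C_\epsilon$ denotes constants independent of $\delta$.

\begin{lem}\label{key}
Let $\epsilon>0$ be small. Let $\beta'$ be a smooth closed real $(1,1)$-form on $X$ with $|J\beta'|\le\delta^{n+1}$. Suppose that $[\omega_b+\delta\beta+\beta']$ contains a Poincar\'e type cscK metric $\omega_b+\gamma$ with $|J\gamma|\le\epsilon$. Then for $\lambda=3\epsilon\delta^{-n}$,
\begin{equation}\label{dist}
V(\lambda)\le C\epsilon^p\int_M\min(|Z|/\lambda,1)^{2p}+C_\epsilon\lambda^{-(n+1)p/n}.
\end{equation}
\end{lem}

\begin{proof}
The formal solution need not be bounded, so we truncate the nonlinearity. Put $N_\epsilon(z)=\chi(|z|/\epsilon)N(z)$, where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $N_\epsilon(J\gamma)=N(J\gamma)$, and for all $z$,
\[
|N_\epsilon(z)|\le C\epsilon^2,\qquad |DN_\epsilon(z)|\le C\min(|z|,\epsilon).
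\]
Treating the cases $|h|\le\epsilon$ and $|h|>\epsilon$ separately, we deduce that
\begin{equation}\label{nl}
|N_\epsilon(z+h+h')-N_\epsilon(z)|\le C\epsilon|h'|+C|z||h|+C\min(|h|,\epsilon)^2 .
\end{equation}

Put $\gamma_\delta=\delta\beta+\beta'+\sum_{k<n}\delta^kdd^cu_k$. By Lemma \ref{formal}(1), $\|J\gamma_\delta\|_{L^r}=O(\delta)$ for every $r<\infty$. For all $z$, the function $N_\epsilon(z)$ differs from the Taylor polynomial of $N$ of degree $n$ by at most $C_\epsilon|z|^{n+1}$. In the formal equation, $u_n$ enters $N$ only in degrees greater than $n$. Hence Lemma \ref{formal} gives
\begin{equation}\label{res}
\dot R(\gamma_\delta)+N_\epsilon(J\gamma_\delta)-\delta^nLu_n=\text{const}+e_\delta,\qquad \|e_\delta\|_{L^p}\le C_\epsilon\delta^{n+1}.
\end{equation}

Since the metric is of Poincar\'e type, we can write
\[
\gamma=\gamma_\delta+\delta^ndd^cu_n+dd^cw
\]
with $w\in W^{4,p}$ of mean zero. Subtracting \eqref{res} from the cscK equation gives
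\[
Lw=N_\epsilon(J\gamma)-N_\epsilon(J\gamma_\delta)+e_\delta+\text{const}.
\]
The constant is determined by $\int Lw=0$, so it is controlled by the $L^p$ norm of the other terms. We apply Proposition \ref{solve}(3), and \eqref{nl} with $z=J\gamma_\delta$, $h=\delta^nZ$ and $h'=Jdd^cw$. Since $Z\in L^{p_1}$ for $p<p_1<p_*$, H\"older's inequality gives $\||z||h|\|_{L^p}\le C\delta^{n+1}$. For small $\epsilon$ the term $C\epsilon|h'|$ is absorbed into the left-hand side. We obtain
\begin{equation}\label{west}
\|Jdd^cw\|_{L^p}\le C\epsilon^2\big\|\min(|Z|/\lambda,1)^2\big\|_{L^p}+C_\epsilon\delta^{n+1}.
\end{equation}

Where $|Z|>\lambda$ we have $|\delta^nZ|>3\epsilon$, while $|J\gamma|\le\epsilon$. So at such a point $|J\gamma_\delta|>\epsilon$ or $|Jdd^cw|>\epsilon$. By Chebyshev's inequality in $L^{(n+1)p}$, the first set has volume at most $C_\epsilon\delta^{(n+1)p}$. The second has volume at most $\epsilon^{-p}\|Jdd^cw\|_{L^p}^p$. Together with \eqref{west} this proves \eqref{dist}.
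\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{general}

Suppose first that $b$ is minimally unbalanced. The function $g(\lambda)=\lambda^{r_2}V(\lambda)$ is bounded on bounded intervals. It is unbounded, because $Z\notin L^{r_1}$. Choose $\lambda_k\in(0,k]$ with $g(\lambda_k)\ge\frac12\sup_{(0,k]}g$. Then $g(\lambda_k)\to\infty$ and $\lambda_k\to\infty$. Moreover $V(x\lambda_k)\le2x^{-r_2}V(\lambda_k)$ for $0<x\le1$. Therefore
\[
\int_M\min(|Z|/\lambda_k,1)^{2p}=2p\int_0^1x^{2p-1}V(x\lambda_k)\,dx\le\frac{4p}{2p-r_2}V(\lambda_k).
\]
Since $r_2<(n+1)p/n$, we also have $\lambda_k^{-(n+1)p/n}=o(V(\lambda_k))$. Thus \eqref{dist} at $\lambda=\lambda_k$ would give
\[
1\le C\epsilon^p+o(1).
\]
Fix $\epsilon$ so small that this is false for large $k$. Take $\epsilon_0$ from Lemma \ref{reg}, and put
\[
\delta_k=(3\epsilon/\lambda_k)^{1/n},\qquad \alpha_k=[\omega_b+\delta_k\beta].
\]
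By Lemmas \ref{reg} and \ref{key}, these classes have the required property for large $k$. Varying $\beta'$, so do all classes near $\alpha_k$. In particular the theorem holds for $n=4$.

For general unbalanced $b$, choose a minimal unbalanced set $I$ and write $M=M_I\times M'$. Take $\beta$ and $\delta_k$ from the construction on $M_I$, and put $\alpha_k=[\omega_b+\delta_k\beta]$. Suppose that $\gamma=\delta_k\beta+dd^cv$ gives a Poincar\'e type cscK metric $\omega_b+\gamma$, with $|J\gamma|\le\epsilon'$.

Let $\bar v$ be the average of $v$ over $M'$, and put $\bar\gamma=\delta_k\beta+dd^c\bar v$. This form is the average of the restrictions of $\gamma$ to the slices $M_I\times\{x\}$, so $|J\bar\gamma|\le\epsilon'$. The function $R(\omega_b+\bar\gamma)$ is pulled back from $M_I$. Hence so is
\[
L(v-\bar v)-\big(N(J\gamma)-N(J\bar\gamma)\big).
\]
But $L(v-\bar v)$ is orthogonal to all such functions. It follows that
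\[
\|L(v-\bar v)\|_{L^2}\le\|N(J\gamma)-N(J\bar\gamma)\|_{L^2}\le C\epsilon'\|v-\bar v\|_{W^{4,2}} .
\]
If $\epsilon'$ is small, independently of $k$, Proposition \ref{solve}(1) gives $v=\bar v$. The metric is then a product, and its factor on $M_I$ contradicts the case already proved. Lemma \ref{reg} completes the proof. \qed

\subsection{Proof of Proposition \ref{coercive}}

Every stratum is a pair of the same kind, so it suffices to treat $(X,D)$. Let $\omega_X$ be the flat metric in the given class. Let $s_j$ be a defining section of $Z_j$, with a Hermitian metric of constant curvature. Then $\Theta=-dd^c\sum\log|s_j|^2$ extends to a flat K\"ahler form on $X$. Put $\mu=\omega_X^n/\prod|s_j|^2$. Then
\[
R(\omega_\varphi)=-\tr_{\omega_\varphi}\big(\Theta+dd^c\log(\omega_\varphi^n/\mu)\big).
\]
The average scalar curvature is $-\tr_{\omega_X}\Theta$. The trace of a positive form strictly decreases on restriction to a hyperplane, which gives Auvray's constraint.

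For a constant form $\Theta'$, let $\mathcal J_{\Theta'}$ be the functional which vanishes at $0$ and has derivative $\int\dot\varphi\,(\tr_{\omega_\varphi}\Theta'-\tr_{\omega_X}\Theta')\,\omega_\varphi^n$. Up to an additive constant, the K-energy is
\[
\mathcal M(\varphi)=\int\log(\omega_\varphi^n/\mu)\,\omega_\varphi^n+\mathcal J_\Theta(\varphi).
\]
Coercivity means that $\mathcal M\ge c\,\mathcal J_{\omega_X}-C$ on Poincar\'e type potentials, for some $c>0$.

Choose $c>0$ with $\Theta'=\Theta-2c\,\omega_X>0$. Then $0$ is a critical point of $\mathcal J_{\Theta'}$, hence a minimum \cite{Ch}. By decreasing approximation, $\mathcal J_{\Theta'}\ge0$ on all potentials of finite energy, which include those of Poincar\'e type. So $\mathcal J_\Theta\ge2c\,\mathcal J_{\omega_X}$.

Put $\mathbf u=\sum\log(\lambda-\log|s_j|^2)$. For large $\lambda$, the function $\psi=-2\mathbf u/c$ is a Poincar\'e type potential \cite{A1}. Let $\mathcal E$ be the concave functional with $\mathcal E(0)=0$ and derivative $\int\dot\varphi\,\omega_\varphi^n$. Then $\mathcal J_{\omega_X}(\varphi)=\mathcal E(\varphi)-\int\varphi\,\omega_\varphi^n$, and concavity gives
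\[
\int\psi\,\omega_\varphi^n\ge\mathcal E(\psi)-\mathcal J_{\omega_X}(\varphi).
\]
The measure $e^{-2\mathbf u}\mu$ has finite mass. By Jensen's inequality,
\[
\int\log(\omega_\varphi^n/\mu)\,\omega_\varphi^n\ge-2\int\mathbf u\,\omega_\varphi^n-C\ge-c\,\mathcal J_{\omega_X}(\varphi)-C' .
\]
Adding the two estimates proves coercivity. \qed

\section{Oscillating cusps}

In this section we prove Theorem \ref{local}. For $\tau\in\bR^n$ put $q(\tau)=(\tau_j^2+\ii\tau_j)_j$ and $\vartheta=\tau\cdot t$. On $\bH^n$ we have $\Delta_je^{\ii\vartheta}=q_j(\tau)e^{\ii\vartheta}$.

\begin{lem}\label{neutral}
Let $n\ge4$. There is a nonempty open set $\mathcal T\subset(\bR\setminus0)^n$ with the following property. For each $\tau\in\mathcal T$ there is a vector $b$ with distinct positive entries at which the map $b\mapsto\ell_b(q(\tau))\in\bC$ vanishes and is a submersion.
\end{lem}

\begin{proof}
For $\tau=h\xi$ with $h>0$ we have
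\begin{align*}
h^{-2}\Re\ell_b&=2\sum b_j^2\xi_j^2-\Big(\sum b_j\xi_j\Big)^2+h^2\Big(\sum b_j\xi_j^2\Big)^2,\\
(2h)^{-1}\Im\ell_b&=\sum b_j^2\xi_j+h^2\Big(\sum b_j\xi_j^2\Big)\Big(\sum b_j\xi_j\Big).
\end{align*}
By the implicit function theorem, it suffices to find one suitable pair $(b,\xi)$ for the right-hand sides at $h=0$.

Let $Y=(-c,1,\dots,1)$. The number $(\sum Y_j)^2-2|Y|^2$ is positive at $c=0$, since $n\ge4$, and negative at $c=n-1$. Fix $c>0$ where it vanishes. Choose $b\perp Y$ with distinct positive entries, and put $\xi_j=Y_j/b_j$. Then both right-hand sides vanish at $h=0$. Their gradients in $b$ have components
\[
2\xi_j\Big(2Y_j-\sum Y_i\Big)\qquad\text{and}\qquad 2\xi_jb_j .
\]
The vector $2Y-(\sum Y_i)\one$ is nonzero and has two equal entries, so it is not proportional to $b$. Hence the gradients are independent.
\end{proof}

\begin{prop}\label{wave}
Let $\tau$ and $b$ be as in Lemma \ref{neutral}. For small $\eta>0$ there are $b(\eta)=b+O(\eta)$ and a smooth $2\pi$-periodic function $\psi_\eta=\eta\cos\vartheta+O(\eta^2)$ of $\vartheta$ such that
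\[
\varpi_\eta=\omega_{b(\eta)}+dd^c\psi_\eta(\vartheta)
\]
has constant scalar curvature $R_\eta$ on $\bH^n$. Each Ricci eigenvalue of $\varpi_\eta$ is a nonconstant periodic function of $\vartheta$.
\end{prop}

\begin{proof}
A metric $\omega_{b'}+dd^c\psi(\vartheta)$ is invariant under real translations and under the dilations which fix $\vartheta$. So its scalar curvature and Ricci eigenvalues are periodic functions of $\vartheta$.

Restrict $b'$ to an affine plane through $b$ on which $b'\mapsto\ell_{b'}(q(\tau))$ is a local diffeomorphism. Let $\phi\in C^{4,\alpha}(S^1)$ have only Fourier modes with $|k|\ge2$. Let $\pi$ be the projection to functions of mean zero on $S^1$. The map
\[
(\eta,b',\phi)\mapsto\eta^{-1}\pi R\big(\omega_{b'}+\eta\,dd^c(\cos\vartheta+\phi)\big)\in\pi C^{0,\alpha}(S^1)
\]
extends smoothly to $\eta=0$. There it equals
\[
-\Re\big(\ell_{b'}(q(\tau))e^{\ii\vartheta}\big)-L_{b'}\phi ,
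\]
where $L_{b'}$ is the operator $L$ of $\omega_{b'}$. Since $\Re\ell_b(q(\tau))=0$, we have
\[
\Re\ell_b(q(k\tau))=k^2(k^2-1)\Big(\sum b_j\tau_j^2\Big)^2\ne0\qquad\text{for }|k|\ge2 .
\]
So the derivative in $(b',\phi)$ at $(0,b,0)$ is an isomorphism. The implicit function theorem gives $b(\eta)$ and $\psi_\eta$, and the differential equation gives higher regularity.

The Ricci endomorphism of $\omega_b$ is diagonal, with simple eigenvalues $-b_j$. Under the variation $dd^cv$, its $j$-th diagonal entry changes to first order by $-\frac12b_j\Delta_j(Q+2b_j)v$. Hence the $j$-th Ricci eigenvalue of $\varpi_\eta$ is
\[
-b_j(\eta)-\frac\eta2\Re\Big(b_jq_j\Big(2b_j+\sum b_iq_i\Big)e^{\ii\vartheta}\Big)+O(\eta^2),\qquad q=q(\tau).
\]
All $q_i$ have positive real part, so the coefficient of $e^{\ii\vartheta}$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The metric $\varpi_\eta$ descends to $(\mathbb D^*)^n$ under $z_j=e^{\ii w_j}$, and $t_j=\log(-\log|z_j|)$. All covariant derivatives of $t_j$ of positive order are bounded, so $\varpi_\eta-\omega_b=O(\eta)$ in every $C^k$.
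\end{proof}

\section{Complete metrics with oscillating ends}

In this section we prove Theorem \ref{hilbert}. We put the metric $\varpi_\eta$ on the ends of a Hilbert modular variety and correct it in the interior. There are finitely many obstructions, which we remove by blowing up points.

\subsection{Hilbert modular cusps}

We refer to \cite{Fr} for the following facts. Let $\Gamma(m)\subset SL_2(\mathcal O_{\mathbb F})$ be the principal congruence subgroup of level $m\ge3$. From now on $M=\Gamma(m)\backslash\bH^n$. This is a quasi-projective manifold of finite volume with finitely many ends.

Put $T=\sum t_j$. After a M\"obius transformation, each end is a quotient of $\{T>T_0\}$ by a group of maps $w_j\mapsto e_j^2w_j+a_j$. Here the $e_j$ are the conjugates of a unit $e\equiv1\bmod m$. The vectors $(2\log|e_j|)_j$ of all such units form a lattice $\Lambda_m$ in the hyperplane $\{T=0\}$. The end is a bundle of real $n$-tori over the half cylinder $\{t\in\bR^n:T>T_0\}/\Lambda$, where $\Lambda\subset\Lambda_m$ has finite index. The fibres have diameter $O(e^{-T/n})$, and the volume form is a multiple of $e^{-T}dx\,dt$. A unit ball of $\bH^n$ at height $T$ maps to the end with multiplicity $O(e^T)$.

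If $e\ne1$, the norm of $e-1$ is a nonzero multiple of $m^n$, so some $|e_j|\ge m-1$. Hence the shortest nonzero vector of $\Lambda_m$ tends to infinity with $m$. By the transference theorem \cite{Ba}, the covering radius of the dual lattice tends to zero. So for large $m$ there is $\tau\in\mathcal T$ with $\tau\cdot\Lambda_m\subset2\pi\bZ$. Fix such $m$ and $\tau$, and take $b$ from Lemma \ref{neutral}. Then $\varpi_\eta$ descends to every end of $M$.

\subsection{Kernel and range}

Extend $T$ to a smooth function on $M$. Put $C^{k,\alpha}_\nu=e^{\nu T}C^{k,\alpha}$, with H\"older norms taken on unit balls of $\bH^n$. Let $\chi_i(T)$ be a cut-off function supported in the $i$-th end and equal to $1$ near infinity.

On functions constant along the torus fibres, $\Delta_j=\partial_{t_j}-\partial_{t_j}^2$. So $L$ acts on them as an elliptic operator with constant coefficients on a cylinder. Choose $\mu>0$ such that on no end does it have an indicial root with real part in $[-\mu,0)$. Put
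\[
\mathcal B=C^{4,\alpha}_{-\mu}\oplus\operatorname{span}\{\chi_i\},\qquad \mathcal F=C^{0,\alpha}_{-\mu}.
\]

\begin{lem}\label{range}
The space $L\mathcal B\subset\mathcal F$ is the common kernel of a finite dimensional space $\mathcal K$ of continuous functionals. Each of them is determined by its restriction to $C_c^\infty$, where it is given by a smooth function $E$ with $LE=0$. The space $\mathcal K$ contains the constants, and every nonconstant $E\in\mathcal K$ changes sign.
\end{lem}

\begin{proof}
On the ends $Qe^{T/2}=\frac14(\sum b_j)e^{T/2}$. So the essential spectrum of $Q$ is positive, and the Poincar\'e inequality holds on $M$. Let $f\in C^{0,\alpha}_\nu$ have mean zero, where $-\mu\le\nu<0$. The Lax--Milgram theorem gives a solution $u\in W^{2,2}$ of $Lu=f$ with mean zero. Interior estimates give $u\in C^{4,\alpha}_{1/2}$.

As in \cite{A3,Xu}, write $u=u_0+u^\perp$ on each end, where $u_0$ is the average over the fibres. Here this decomposition commutes with $L$. If $u^\perp\in C^{4,\alpha}_{\nu'}$, then $u^\perp=O(e^{(\nu'-1/n)T})$ by the bound on the diameter of the fibres. Schauder estimates then give $u^\perp\in C^{4,\alpha}_{\max(\nu'-1/n,\,\nu)}$. After finitely many steps, $u^\perp\in C_\nu^{4,\alpha}$.

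By the theory of elliptic operators on cylinders \cite{LM,MP}, $u_0$ is the sum of an element of $C^{4,\alpha}_\nu$ and of exponential polynomial solutions with growth rates in $[0,\frac12]$. Thus $u\in C^{4,\alpha}_\nu\oplus\mathcal V$, where $\mathcal V$ is a fixed finite dimensional space containing the $\chi_i$. By the closed graph theorem, $u$ depends continuously on $f$ in this space.

So $f\in\mathcal F$ lies in $L\mathcal B$ if and only if $\int f=0$ and the $\mathcal V$-component of $u$ lies in $\operatorname{span}\{\chi_i\}$. These are finitely many linear conditions. They are continuous for the weaker norm $C^{0,\alpha/2}_{-\mu/2}$, in which $C_c^\infty$ is dense in $\mathcal F$. They vanish on $L(C_c^\infty)$, so they are given by smooth solutions of $LE=0$.

Now let $E\in\mathcal K$ be nonnegative. On an end, let $\bar E(T)$ be its average over the level sets of $T$. This solves an ordinary differential equation, which gives
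\[
\bar E=A_0+A_1e^T+A_-e^{-\kappa T}+A_+e^{(1+\kappa)T},\qquad \kappa(1+\kappa)=\frac{2\sum b_j^2}{(\sum b_j)^2},\quad\kappa>0.
\]
Since $-\kappa$ is an indicial root, $\kappa>\mu$. Testing $E$ against bump functions of $T$ moving to infinity, continuity on $\mathcal F$ gives $A_+=0$. Next, $0=\int E\,L\chi_i$ is a nonzero multiple of
\[
A_1\int L\chi_i\,dT=2A_1\sum b_j^2 .
\]
So $\bar E$ is bounded. As $E\ge0$, its integrals over unit balls of $\bH^n$ are uniformly bounded. By interior estimates, $E$ is bounded with all its derivatives. Then $\int E\,LE=0$ shows that $E$ is constant.
\end{proof}

The closed form $\zeta=\sum\omega_j+dd^c(T\sum\chi_i)$ has compact support, and
\[
\int\dot R(\zeta)=2\operatorname{Vol}(M)\sum b_j^2\ne0 .
\]
Put $\mathcal K_0=\{E\in\mathcal K:\int E\dot R(\zeta)=0\}$. The image of the map $(v,\sigma)\mapsto\dot R(dd^cv+\sigma\zeta)$ from $\mathcal B\oplus\bR$ to $\mathcal F$ is the annihilator of $\mathcal K_0$.

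Every nonzero element of $\mathcal K_0$ changes sign. So the evaluations at points of $M$ generate $\mathcal K_0^*$ as a convex cone. We can therefore choose distinct points $p_1,\dots,p_l$, whose evaluations span $\mathcal K_0^*$, and numbers $c_i^0>0$ such that
\begin{equation}\label{bal}
\sum c_i^0E(p_i)=0\qquad\text{for all }E\in\mathcal K_0 .
\end{equation}
Subtracting $dd^c$ of a compactly supported function, we arrange that $\zeta=0$ near the $p_i$. This does not change $\mathcal K_0$. Choose a space $\mathcal W\subset C_c^\infty(M\setminus\{p_i\})$ which is dual to $\mathcal K_0$ under integration. Then the operator
\begin{equation}\label{ext}
(v,\sigma,g)\mapsto\dot R(dd^cv+\sigma\zeta)-g
\end{equation}
from $\mathcal B\oplus\bR\oplus\mathcal W$ to $\mathcal F$ is onto with finite dimensional kernel. So it has a bounded right inverse.

\subsection{Proof of Theorem \ref{hilbert}}

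\emph{Step 1: the approximate solution.} Take holomorphic coordinates $z$ at $p_i$ with $\omega_b=dd^c(|z|^2/4+O(|z|^4))$, and put $r=|z|$. All $O$-terms below hold with their scaled derivatives. Near $p_i$, the operator $L$ has a fundamental solution which is a nonzero multiple of $r^{4-2n}+O(r^{5-2n})$. Cut these functions off and use the right inverse of \eqref{ext}. For $c\in\bR^l$ we obtain $G_c$, $\sigma_c$ and $g_c\in\mathcal W$, linear in $c$, such that
\[
\dot R(dd^cG_c+\sigma_c\zeta)=g_c\ \text{ on }M\setminus\{p_i\},\qquad G_c=-c_ir^{4-2n}+O(r^{5-2n})\ \text{ near }p_i .
\]
Near infinity $G_c$ agrees with an element of $\mathcal B$. For $E\in\mathcal K_0$, the integral $\int g_cE$ is a fixed nonzero multiple of $\sum c_iE(p_i)$. Hence $c\mapsto g_c$ is onto $\mathcal W$, and $g_{c^0}=0$ by \eqref{bal}. From now on $c$ lies in a small ball around $c^0$.

Let $\epsilon>0$ be small, and put
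\[
\eta=\epsilon^{2n},\qquad r_\epsilon=\epsilon^{\frac{2n-1}{2n+1}},\qquad \epsilon_i=c_i^{\frac1{2n-2}}\epsilon .
\]
Start with $\omega_{b(\eta)}+dd^c(\psi_\eta\sum\chi_i)$, and cut off a local potential of its difference from $\omega_b$ near each $p_i$. This gives a K\"ahler metric $\hat\omega=\omega_b+O(\eta)$ which equals $\omega_b$ near the $p_i$ and $\varpi_\eta$ near infinity.

The Burns--Simanca metric is a scalar-flat K\"ahler metric on the blow-up of $\bC^n$ at the origin. Suitably scaled, it has the potential $|z|^2/4-|z|^{4-2n}+O(|z|^{3-2n})$ at infinity \cite{AP1,Sz2}. On the blow-up $\widetilde M$ of $M$ at the $p_i$, use this metric, with lengths scaled by $\epsilon_i$, where $r\le r_\epsilon$. Outside the balls $\{r<2r_\epsilon\}$ use
\[
\hat\omega+\epsilon^{2n-2}(dd^cG_c+\sigma_c\zeta).
\]
On the annulus in between, the two potentials differ by
\[
O(r^4+\epsilon^{2n-2}r^{5-2n}+\epsilon^{2n-1}r^{3-2n})=O(r_\epsilon^4).
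\]
Interpolating between them gives a K\"ahler metric $\tilde\omega_c$ on $\widetilde M$.

Fix $\delta\in(4-2n,0)$. Define spaces $\widetilde{\mathcal B}$ and $\widetilde{\mathcal F}$ on $\widetilde M$ as $\mathcal B$ and $\mathcal F$, but use the scaled H\"older norms with weights $(r+\epsilon)^\delta$ and $(r+\epsilon)^{\delta-4}$ near the exceptional divisors. Consider the error
\[
e_c=R(\tilde\omega_c)-R_\eta-\epsilon^{2n-2}g_c .
\]
It is $O(1)$ where $r\le2r_\epsilon$. Elsewhere the linear terms cancel, so it is $O(\epsilon^{4n-4}r^{2-4n}+\eta)$ near the $p_i$, and $O((\epsilon^{4n-4}+\eta)e^{-\mu T})$ away from them. Hence $\|e_c\|_{\widetilde{\mathcal F}}\le Cr_\epsilon^{4-\delta}$. Since $2n\frac{2n-1}{2n+1}>2n-2$, we can choose $\delta$ so close to $4-2n$ that
\begin{equation}\label{err}
\|e_c\|_{\widetilde{\mathcal F}}=o(\epsilon^{2n-2}),
\end{equation}
uniformly in $c$.

\emph{Step 2: the linearized equation.} We claim that the operator \eqref{ext}, with $\dot R$ now the linearization at $\tilde\omega_c$, has a right inverse which is bounded uniformly in $\epsilon$ and continuous in $c$.

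There are two model operators. On $M\setminus\{p_i\}$, the operator \eqref{ext} has a bounded right inverse for the weights $r^\delta$ and $r^{\delta-4}$. Indeed, since $4-2n<\delta<0$, integration against the fundamental solution solves the equation near $p_i$ with these weights, and the remaining error lies in $\mathcal F$. For the Burns--Simanca metric, the linearized scalar curvature operator is an isomorphism for the same weights \cite{AP1,Sz2}.

Take $c=c^0$, and fix $a$ with $\frac{2n-1}{2n+1}<a<1$. Split $f\in\widetilde{\mathcal F}$ by a partition of unity at $r\sim r_\epsilon$, and apply the model inverses to the pieces. Cut off the inner solutions between $2r_\epsilon$ and $\epsilon^{1/2}$, and the outer solution between $\epsilon^a$ and $r_\epsilon$, using functions of $\log r/\log\epsilon$. The commutators with these cut-off functions have norm $O(1/|\log\epsilon|)$. On their supports, $\tilde\omega_c$ differs from the respective model by $o(1)$ in the scaled norms. So we get a uniformly bounded right inverse up to an error of norm $o(1)$. Changing $c$ changes the operator by $O(|c-c^0|)+o(1)$. The claim follows from a Neumann series.

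\emph{Step 3: the nonlinear equation.} We solve
\[
R(\tilde\omega_c+dd^cv+\sigma\zeta)=R_\eta+\epsilon^{2n-2}g_c+g
\]
for $(v,\sigma,g)\in\widetilde{\mathcal B}\oplus\bR\oplus\mathcal W$. On the ball of radius $\epsilon^{2n-2}$, the form $dd^cv+\sigma\zeta$ is $O(\epsilon^{2n-4+\delta})=o(1)$ in the scaled $C^{2,\alpha}$ norm. So the nonlinear part of the equation has Lipschitz constant $o(1)$ there. By \eqref{err} and the contraction principle, there is a solution of norm $o(\epsilon^{2n-2})$. It depends continuously on $c$. Write $g(c)$ for its last component.

Restrict $c$ to an affine subspace through $c^0$ on which $c\mapsto g_c$ is a bijection onto $\mathcal W$. We have $\epsilon^{2-2n}g(c)\to0$ uniformly as $\epsilon\to0$. So for small $\epsilon$, Brouwer's fixed point theorem gives $c$ with $\epsilon^{2n-2}g_c+g(c)=0$. For this $c$, the metric
\[
\omega=\tilde\omega_c+dd^cv+\sigma\zeta
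\]
has constant scalar curvature $R_\eta$.

Near infinity, $\omega=\varpi_\eta+dd^cu$ with $u\in C^{4,\alpha}_{-\mu}$. By elliptic regularity $\omega$ is smooth, and all derivatives of $u$ are $O(e^{-\mu T})$. Hence $\omega$ is complete, has finite volume, and has bounded curvature with all derivatives. The function $T$ is comparable to the distance from a fixed point, so the convergence to $\varpi_\eta$ is exponential. Finally, $\vartheta$ takes every value modulo $2\pi$ arbitrarily far out in each end. The last assertion of the theorem therefore follows from Proposition \ref{wave}. \qed

\end{document}
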